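\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}

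\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Exact formulae for non-unitary multipliers]
{Exact formulae for modular forms with non-unitary multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rademacher-type exact formulae are known for unitary multiplier systems, and for
weights so negative that the series converges trivially. We prove such a formula
for multiplier systems that need not be unitary, subject to a condition at the
cusp, in every complex weight other than a positive integer. When Rademacher's
series is arranged along the Stern--Brocot tree and summed by analytic
continuation, it gives the Fourier expansions of harmonic Maass forms precisely
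when these forms are determined by their principal parts. We also treat weight
one, obtain exact formulae for complex powers of the partition generating
function, and continue Selberg's Kloosterman zeta function for non-unitary
multipliers.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(z)=e^{2\pi iz}$ and $q=e(z)$, where $z=x+iy$ lies in the upper
half-plane $\HH$. The partition numbers are generated by
$\sum_{n\ge0}p(n)q^n=q^{1/24}\eta(z)^{-1}$. By refining the circle method of
Hardy and Ramanujan \cite{HR}, Rademacher \cite{Rad} showed that
\begin{equation}\label{eq:pn}
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\sum_{c=1}^\infty\
\sum_{\substack{0\le a<c\\(a,c)=1}}
\frac{e^{\pi i s(a,c)}e(-na/c)}{c}\,
I_{\frac32}\Big(\frac{\pi\sqrt{24n-1}}{6c}\Big),
\end{equation}
where $s(a,c)$ is the Dedekind sum. There is one term for each fraction
$a/c\in[0,1)$, and the only inputs are the transformation law of $1/\eta$ and its
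pole at the cusp. This paper asks for which transformation laws such a formula
holds.

Let $T=\sm1101$ and $S=\sm0{-1}10$, and take arguments in $(-\pi,\pi]$. A
\emph{multiplier system} of weight $k\in\C$ and dimension $D$ is a map
$\rho:\SL_2(\Z)\to\GL_D(\C)$ such that
\[
J(\gamma,z)=(cz+d)^k\rho(\gamma),\qquad \gamma=\sm abcd,
\]
satisfies $J(\gamma_1\gamma_2,z)=J(\gamma_1,\gamma_2z)J(\gamma_2,z)$ and
$J(-I,z)=I$. We do not require $\rho$ to be unitary, or $\rho(T)$ to be
diagonalizable. We call $\rho$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\rho(T)$ has no positive real eigenvalue other than $1$;
\item[(A2)] when $1$ is an eigenvalue and $\nu$ is the size of its largest Jordan
block, we have $\re k<2-\nu$.
\end{itemize}
Let $\Lambda$ be the matrix with $e(\Lambda)=\rho(T)$ whose eigenvalues have real
part in $[0,1)$, and put $\Lambda_n=nI+\Lambda$. A \emph{principal part} is a
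finite sum
\[
\bP(z)=\sum_{m<0}e(\Lambda_mz)\,\ba(m),\qquad \ba(m)\in\C^D.
\]
A \emph{harmonic Maass form} with principal part $\bP$ is a smooth function
$\bF:\HH\to\C^D$ such that
\begin{itemize}
\item[(H1)] $\bF(\gamma z)=J(\gamma,z)\bF(z)$ for all $\gamma\in\SL_2(\Z)$;
\item[(H2)] $y^k\partial_{\bar z}\bF$ is antiholomorphic;
\item[(H3)] as $y\to\infty$ with $0\le x\le1$, the function
$\partial_{\bar z}\bF$ decays exponentially and $\bF-\bP$ grows at most
polynomially.
\end{itemize}
The holomorphic ones are the \emph{weakly holomorphic forms}, and they have
expansions $\sum_ne(\Lambda_nz)\ba(n)$. Let $H_k^0(\rho)$ be the space of harmonic
Maass forms with $\bP=0$, and let $M_k(\rho)$ be its subspace of holomorphic
functions.

For a reduced fraction $r=a/c$ with $c>0$, choose
$\gamma=\sm abcd\in\SL_2(\Z)$ and set
\[
\omega_r(m,n)=e(-\Lambda_na/c)\,\rho(\gamma)\,e(-\Lambda_md/c).
\]
This matrix does not depend on the choice of $\gamma$. Its sum over the fractions
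$r\in[0,1)$ with denominator $c$ is the Kloosterman sum $S(m,n,c,\rho)$. Define
\begin{equation}\label{eq:term}
\bR_r(n,s)=2\pi e(\tfrac k4)\sum_{m<0}\sum_{j=0}^\infty
\frac{(2\pi\Lambda_n)^j\,\omega_r(m,n)\,(-2\pi\Lambda_m)^{2s-1+j}}
{j!\,\Gamma(2s+j)\,c^{2s+2j}}\,\ba(m)
\end{equation}
and $\bR_r(n)=\bR_r(n,1-\frac k2)$. When $D=1$ and $\re\Lambda_n>0$, this is the
familiar term
\begin{equation}\label{eq:bessel}
\bR_r(n)=2\pi e(\tfrac k4)\sum_{m<0}\ba(m)\,\frac{\omega_r(m,n)}c
\Big(\frac{-\Lambda_m}{\Lambda_n}\Big)^{\frac{1-k}2}
I_{1-k}\Big(\frac{4\pi\sqrt{-\Lambda_m\Lambda_n}}c\Big).
\end{equation}
In 1938, Rademacher and Zuckerman extended \eqref{eq:pn} as follows.

\begin{theorem}[\cite{RZ}]\label{thm:RZ}
Suppose that $D=1$, $k<0$ and $|\rho|=1$. Then every weakly holomorphic form
satisfies $\ba(n)=\sum_{0\le r<1}\bR_r(n)$ for $n\ge0$.
\end{theorem}

For unitary $\rho$ much more is known. Niebur \cite{Nie} and Bringmann and Ono
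\cite{BO12} treated what are now called harmonic Maass forms. Knopp \cite{Kno} and
Pribitkin \cite{Pri} studied small positive weights. In that range one relies on
the spectral theory of the Laplacian, through Selberg's continuation \cite{Sel} of
\[
Z_{m,n}(s)=\sum_{c=1}^\infty\frac{S(m,n,c,\rho)}{c^{2s}}
\]
or through the estimate of Goldfeld and Sarnak \cite{GS}. Weight $\frac12$
contains the mock theta functions \cite{BO06}, and it has recently been treated
for every unitary representation of the metaplectic group \cite[\S8.1]{Ag}.

Without unitarity the Laplacian is no longer self-adjoint. If the eigenvalues of
$\rho(T)$ have modulus $1$, then $\omega_r(m,n)$ grows at most polynomially in
$c$, so the relevant series converge once $|k|$ is large in terms of $\rho$. This
is the range of Poincar\'e's zetafuchsian series \cite{Poi}, of the series of
Knopp and Mason \cite{KM04,KM11}, and of the exact formulae of Gimenez \cite{Gim}.
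If an eigenvalue lies off the unit circle, the terms can grow exponentially in any
weight. Thus for $\eta^{-\alpha}$ an exact formula is known when $\alpha>0$
\cite{IJT}, but we know of none when $\alpha$ is not real.

We treat these cases together by weighting the terms. If $r=[j_0;j_1,\dots,j_h]$ is
the continued fraction of a rational number $r\notin\Z$, let
\[
\ell(r)=j_1+\dots+j_h-1
\]
be its \emph{depth} in the Stern--Brocot tree, and let $\ell(r)=0$ for $r\in\Z$.
For example, $\frac12$ has depth $1$, while $\frac13$ and $\frac23$ have depth
$2$. Put
\begin{equation}\label{eq:gen}
\bR(n;t)=\sum_{r\in\Q\cap[0,1)}t^{\ell(r)}\,\bR_r(n).
\end{equation}
Each coefficient of this power series is a finite sum. Let $\cU$ be the set of
$t\in\C$ such that neither $t\lambda$ nor $t\lambda^{-1}$ lies in $[1,\infty)$ for
any eigenvalue $\lambda$ of $\rho(T)$. For admissible $\rho$ this star-shaped
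domain contains $[0,1)$, and it contains $1$ unless $1$ is an eigenvalue. Finally,
for $\re X>0$ let
\[
Q(X)=\frac1{\Gamma(1-k)}\int_0^\infty(X+u)^{-k}e^{-X-u}\,du
\]
be the normalized incomplete gamma function. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\rho$ be an admissible multiplier system of weight $k\in\C$, and let $\bP$ be
a principal part.
\begin{enumerate}
\item For each $n\in\Z$, the series $\bR(n;t)$ converges near $t=0$ and continues
meromorphically to $\cU$.
\item Suppose that $k\notin\{1,2,3,\dots\}$ and $H_k^0(\rho)=0$. Then the limits
\[
\bb(n)=\lim_{t\to1^-}\bR(n;t)
\]
exist. There is exactly one harmonic Maass form with principal part $\bP$, namely
\begin{equation}\label{eq:exp}
\bP(z)+\sum_{n\ge0}e(\Lambda_nz)\,\bb(n)
+\sum_{n<0}e(\Lambda_nz)\,Q(-4\pi y\Lambda_n)\big(\bb(n)-\ba(n)\big).
\end{equation}
In particular, the coefficients of every weakly holomorphic form are
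\begin{equation}\label{eq:exact}
\ba(n)=\lim_{t\to1^-}\bR(n;t)\qquad(n\ge0).
\end{equation}
\item Suppose that $k=1$ and $M_1(\rho)=M_1(\overline\rho)=0$. Then the limits
$\bb(n)$ exist, there is exactly one weakly holomorphic form with principal part
$\bP$, and \eqref{eq:exact} holds for it.
\end{enumerate}
\end{theorem}

When the Kloosterman sums grow polynomially, we can also keep the terms in their
classical order and continue in $s$.

\begin{theorem}\label{thm:zeta}
Let $\rho$ be admissible, and suppose that the eigenvalues of $\rho(T)$ have
modulus $1$. Let $\Omega=\{s:\re s>\nu/2\}$ if $1$ is an eigenvalue, and
$\Omega=\C$ otherwise. For $m<0$ and $n\in\Z$, the series $Z_{m,n}(s)$ and
$\sum_{0\le r<1}\bR_r(n,s)$ converge absolutely when $\re s$ is large and continue
meromorphically to $\Omega$. Under the hypotheses of part (2) or (3) of
Theorem~\ref{thm:main}, the second function is holomorphic at $s=1-\frac k2$, with
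value $\bb(n)$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{itemize}
\item[(1)] The hypothesis $H_k^0(\rho)=0$ is necessary in
Theorem~\ref{thm:main}(2). If it fails, then no expression in $\bP$ alone can give
every harmonic Maass form.

\item[(2)] We do not claim that $\sum_r\bR_r(n)$ converges. In general it does
not; see the remark after Corollary~\ref{cor:eta}. When it converges absolutely,
Abel's theorem turns \eqref{eq:exact} into the formula of Theorem~\ref{thm:RZ}.
Multiplier systems that are not admissible, and the weights $2,3,\dots$, are not
covered by the exact formula.

\item[(3)] Our operators are twisted forms of Mayer's transfer operator
\cite{May}, and our three-term relation is dual to that of Lewis and Zagier
\cite{LZ}. Continuation in a variable such as $t$ comes from the study of maps
with an indifferent fixed point \cite{PS,Rug}. The kernel $K_z$ and one-sided
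sums like those in Section~\ref{sec:theory} appear in the work of Bruggeman, Choie
and Diamantis \cite{BCD} on complex weights, where harmonic lifts were constructed
earlier by Bruggeman \cite{Bru}. Fedosova and Pohl \cite{FP} used transfer
operators to continue Selberg zeta functions with non-unitary twists. The new step
here is to read Rademacher's series as the solution of an inhomogeneous transfer
equation, and to show that any solution of the homogeneous equation produces a
form without principal part.
\end{itemize}
\end{remark}

\section{Powers of the eta function and other corollaries of
Theorem~\ref{thm:main}}\label{sec:cor}

We now verify $H_k^0(\rho)=0$ in three settings. For $\bF\in H_k^0(\rho)$ put
$\bG=\overline{y^k\partial_{\bar z}\bF}$, which is the shadow of Bruinier and
Funke \cite{BF} up to a constant. By (H1)--(H3), it is holomorphic, decays
exponentially, and satisfies
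\begin{equation}\label{eq:shadow}
\bG(\gamma z)=(cz+d)^{2-\bar k}\,\overline{\rho(\gamma)}\,\bG(z).
\end{equation}

For $\alpha\in\C$, define $p_\alpha(n)$ by
$\sum_{n\ge0}p_\alpha(n)q^n=\prod_{j\ge1}(1-q^j)^{-\alpha}$. Up to a shift of the
variable, these are the hook length polynomials of Nekrasov and Okounkov
\cite{NO}.

\begin{corollary}\label{cor:eta}
Let $M\ge1$ be an integer. The strip $24(M-1)<\re\alpha<24M$ has a discrete subset
$E_M$, with $E_1=\emptyset$, such that the following holds. If $\alpha$ lies in
the strip but not in $E_M$, and $n\ge M$, then $p_\alpha(n)$ is the value at $t=1$
of the meromorphic continuation, along $[0,1]$, of
\begin{multline*}
2\pi\sum_{m=0}^{M-1}p_\alpha(m)
\Big(\frac{\alpha-24m}{24n-\alpha}\Big)^{\frac12+\frac\alpha4}
\sum_{0\le a/c<1}t^{\ell(a/c)}\,\frac{e^{\pi i\alpha s(a,c)}}c\,
e\Big(-\frac{na+md}c\Big)\\
\times I_{1+\frac\alpha2}\Big(\frac{\pi\sqrt{(\alpha-24m)(24n-\alpha)}}{6c}\Big).
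\end{multline*}
Here $a/c$ is reduced and $ad\equiv1\pmod c$.
\end{corollary}

\begin{proof}
The function $\eta^{-\alpha}=\exp(-\alpha\log\eta)$ has weight $k=-\alpha/2$. Its
multiplier system is admissible, with $\Lambda=M-\alpha/24$. Dedekind's
transformation formula for $\log\eta$ gives
\[
e(\tfrac k4)\rho(\gamma)=e^{\pi i\alpha s(a,c)}\,
e\Big(-\frac{\alpha(a+d)}{24c}\Big)\qquad(c>0).
\]
By \eqref{eq:bessel}, the displayed series is $\bR(n-M;t)$. It remains to show
that $H_k^0(\rho)=0$.

Let $F\in H_k^0(\rho)$ have shadow $G$, and put $u=\eta^\alpha F$ and
$f=\eta^{-\bar\alpha}G$. Then $u$ is $\SL_2(\Z)$-invariant and
$\partial_{\bar z}u=(y^{1/2}|\eta|^2)^\alpha\bar f$. Hence $f$ lies in the
finite-dimensional space $\mathcal W$ of weakly holomorphic forms of weight $2$
and trivial multiplier with a pole of order at most $M-1$. For $g\in\mathcal W$,
the product $ug$ decays exponentially. Stokes' theorem for $ug\,dz$ gives
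\[
\int_{\SL_2(\Z)\backslash\HH}g\bar f\,(y^{1/2}|\eta|^2)^\alpha\,dx\,dy=0.
\]
The determinant of this pairing on $\mathcal W$ is holomorphic in the strip and
positive for real $\alpha$. Let $E_M$ be its set of zeros; for $M=1$ we have
$\mathcal W=0$ and $E_1=\emptyset$. If $\alpha\notin E_M$, then $f=0$. So $u$ is a
holomorphic modular function that tends to $0$ at the cusp, and $u=0$.
\end{proof}

\begin{remark}
We have $s(\pm1,c)=\pm(c-1)(c-2)/(12c)$. So if $0<\re\alpha<24$ and
$\alpha\notin\R$, then at $t=1$ the terms belonging to $\frac1c$ or to
$1-\frac1c$ grow exponentially. No ordering of the terms makes the series
converge.
\end{remark}

The next corollary covers logarithmic forms built from unitary pieces.

\begin{corollary}\label{cor:unitary}
Let $k\in\R\setminus\{1,2,\dots\}$. Let $\rho$ be admissible and block upper
triangular, with unitary diagonal blocks $\rho_i$ such that $M_k(\rho_i)=0$. Then
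the conclusions of Theorem~\ref{thm:main}(2) hold.
\end{corollary}

\begin{proof}
Suppose first that $\rho$ is unitary, and let $\bF\in H_k^0(\rho)$. By
\eqref{eq:shadow}, the differential $\bG^{\mathrm T}\bF\,dz$ is invariant. Stokes'
theorem gives $\int|\bG|^2y^{-k}\,dx\,dy=0$, so $\bF\in M_k(\rho)=0$. In general,
the last block of $\bF$ lies in $H_k^0(\rho_i)$ for the last $i$ and therefore
vanishes. The claim follows by induction on the number of blocks.
\end{proof}

For irreducible multiplier systems we use the modular Wronskian, as in Mason
\cite{Mas}.

\begin{corollary}\label{cor:irr}
Let $k\notin\{1,2,\dots\}$, and let $\rho$ be admissible and irreducible, with
\[
D-1<\re\Big(\frac{12\tr\Lambda}{D}-k\Big)<11-D.
\]
Then the conclusions of Theorem~\ref{thm:main}(2) hold.
\end{corollary}

\begin{proof}
Suppose that $0\ne\bF\in M_k(\rho)$. By irreducibility its components are linearly
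independent, so their Wronskian $W$ is nonzero. It has weight $w=D(k+D-1)$, and it
is $e(z\tr\Lambda)$ times a power series in $q$. The function $W\eta^{-2w}$
transforms by a character of $\PSL_2(\Z)$, whose order divides $6$. By the first
inequality it tends to $0$ at the cusp. Hence $W=0$, a contradiction, and so
$M_k(\rho)=0$.

The same argument applies to the shadow of any $\bF\in H_k^0(\rho)$, with
$2-\bar k$ and $I-\overline\Lambda$ in place of $k$ and $\Lambda$. By the second
inequality the shadow vanishes. Thus $H_k^0(\rho)=M_k(\rho)=0$.
\end{proof}

For example, let $\theta=q\frac d{dq}$ and $\frac1{12}<\re\beta<\frac{11}{12}$. A
basis of solutions of
\[
\theta^2f-\tfrac16E_2\,\theta f+\big(\tfrac1{144}-\beta^2\big)E_4f=0
\]
is a weakly holomorphic form with $k=0$, $D=2$ and $\tr\Lambda=\frac76$. Its
monodromy is irreducible for all but finitely many $\beta$, and then
Corollary~\ref{cor:irr} applies.

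The continuation can also be replaced by explicit weights.

\begin{corollary}\label{cor:weights}
Assume the hypotheses of part (2) or (3) of Theorem~\ref{thm:main}, and suppose
that $1$ is not an eigenvalue of $\rho(T)$. For every sufficiently small
$\varepsilon>0$,
\[
\bb(n)=\lim_{\delta\to0^+}\sum_{0\le r<1}w_\delta(\ell(r))\,\bR_r(n),\qquad
w_\delta(\ell)=\sum_{j=0}^\ell\binom\ell j
\frac{(1+i\varepsilon)^{\ell-j}(-i\varepsilon)^j}{\Gamma(1+\delta(\ell+j))}.
\]
The series converges absolutely for each $\delta>0$.
\end{corollary}

\begin{proof}
Mittag-Leffler's theorem \cite[\S4.11, \S8.10]{Har} says that if
$f(u)=\sum f_ju^j$ is holomorphic near $[0,1]$, then
$f(1)=\lim_{\delta\to0^+}\sum f_j/\Gamma(1+\delta j)$. The function $\bR(n;t)$ has
finitely many poles near $[0,1]$, and none at $0$ or $1$. For small $\varepsilon$,
the arc $t=u+i\varepsilon u(1-u)$, $0\le u\le1$, avoids them. Apply the theorem to
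$f(u)=\bR(n;u+i\varepsilon u(1-u))$. The rearrangement is justified because the
sum of $|\bR_r(n)|$ over the fractions of depth $\ell$ grows at most exponentially
in $\ell$; see \eqref{eq:depthbound}.
\end{proof}

In Section~\ref{sec:theory} we express the terms $\bR_r(n)$ through linear
functionals and derive a transfer equation for their sum. In
Section~\ref{sec:proof} we attach a harmonic Maass form to each solution of that
equation and prove Theorem~\ref{thm:main}. The analytic continuation used there is
established in Section~\ref{sec:cont}, which ends with the proof of
Theorem~\ref{thm:zeta}.

\section{Vector-valued theory}\label{sec:theory}

From now on $\rho$ is admissible and $\bP$ is fixed. Implied constants may depend
on $k$, $\rho$ and $\bP$.

\subsection{The slash operator}
Our test functions $\phi$ take values in row vectors of length $D$. We set
\[
(\phi|\gamma)(\tau)=(c\tau+d)^{k-2}\,\phi(\gamma\tau)\,\rho(\gamma)
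\qquad(\tau\in\HH).
\]
This is a right action of $\PSL_2(\Z)$. On a domain that reaches below the real
axis, $\phi|\gamma$ always means the analytic continuation from $\HH$. A linear
functional is applied to a matrix-valued function row by row, so that the result
is a column vector. Scalar functions are identified with scalar matrices.

\subsection{The functionals at the cusps}
Let $H_N=\{w:|\re w|<N,\ \im w<N\}$, with its boundary oriented counterclockwise.
If $\psi$ is holomorphic and of polynomial growth outside some $H_{N_0}$, define
\[
\cC_\infty(\psi)=\int_{\partial H_N}\psi(w)\bP(w)\,dw\qquad(N>N_0).
\]
In vertical strips, $\bP(w)$ decays exponentially as $\im w\to-\infty$. So the
integral converges and is independent of $N$. Since $\bP(w+1)=\rho(T)\bP(w)$, we
have $\cC_\infty(\psi|T)=\cC_\infty(\psi)$.

For $r=\gamma\infty\in\Q$ and $\phi$ holomorphic near $r$, we may therefore define
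$\cC_r(\phi)=\cC_\infty(\phi|\gamma)$. Then
\begin{equation}\label{eq:Cprop}
\cC_{\gamma r}(\phi)=\cC_r(\phi|\gamma)\qquad\text{and}\qquad
|\cC_r(\phi)|\ll_{r,\varepsilon}\sup_{|\tau-r|\le\varepsilon}|\phi(\tau)|,
\end{equation}
where the bound follows by taking $N$ large.

\begin{lemma}\label{lem:term}
For $r\in\Q$ and $n\in\Z$, we have $\cC_r(e(-\Lambda_n\tau))=\bR_r(n)$.
\end{lemma}

\begin{proof}
Write $r=a/c=\gamma\infty$ with $c>0$, and substitute $w=iv-d/c$. Then
$\gamma w=a/c+i/(c^2v)$ and $(cw+d)^{k-2}=-e(\frac k4)(cv)^{k-2}$. The left side
becomes
\[
-i\,e(\tfrac k4)\sum_{m<0}\int(cv)^{k-2}\exp\Big(\frac{2\pi\Lambda_n}{c^2v}\Big)
\,\omega_r(m,n)\,\exp(-2\pi\Lambda_mv)\,\ba(m)\,dv,
\]
where the path runs counterclockwise around $(-\infty,0]$. Expand the first
exponential and apply Hankel's formula
\begin{equation}\label{eq:hankel}
\frac1{2\pi i}\int v^{-u}e^{Xv}\,dv=\frac{X^{u-1}}{\Gamma(u)}.
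\end{equation}
This formula holds for $\re X>0$. By the holomorphic functional calculus, it
also holds for the matrix $X=-2\pi\Lambda_m$.
\end{proof}

\subsection{A Poisson kernel}
For $z\in\HH$ let
\[
K_z(\tau)=\frac1{2\pi i\,(\tau-z)}\Big(\frac{\tau-\bar z}{z-\bar z}\Big)^{k-1}.
\]
This is holomorphic in $\tau$ away from $z$ and from the vertical ray going down
from $\bar z$, and it is $O(|\tau|^{\re k-2})$ for large $\tau$. From
$\gamma\tau-\gamma z=(\tau-z)/((c\tau+d)(cz+d))$ we obtain
\begin{equation}\label{eq:Kequiv}
K_{\gamma z}|\gamma=J(\gamma,z)K_z;
\end{equation}
the branches agree because they do so as $\tau\to z$. Differentiation gives
\begin{equation}\label{eq:Kharm}
y^k\,\partial_{\bar z}K_z(\tau)
=\frac{1-k}{8\pi i}\Big(\frac{\tau-\bar z}{2i}\Big)^{k-2},
\end{equation}
which is antiholomorphic in $z$.

For $N>|x|$, let $\mathcal P_n$ be the polygonal path through
$-N\pm i\infty$, $-N$, $N$, $N\pm i\infty$, in this order. We take the sign $+$ if
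$n\ge0$ and the sign $-$ if $n<0$.

\begin{lemma}\label{lem:W}
Let $W_n(z)=\int_{\mathcal P_n}K_z(\tau)e(\Lambda_n\tau)\,d\tau$. Then
\[
W_n(z)=\begin{cases}e(\Lambda_nz),&n\ge0,\\
e(\Lambda_nz)\,Q(-4\pi y\Lambda_n),&n<0,\end{cases}
\]
and $\cC_\infty(K_z)=\bP(z)-\sum_{m<0}W_m(z)\ba(m)$.
\end{lemma}

\begin{proof}
By (A1), the integrand decays exponentially along the path, except on the
generalized $0$-eigenspace of $\Lambda_0$. There it is
$O(|\tau|^{\re k+\nu-3})$, which is integrable by (A2). For $n\ge0$ the claim now
follows from the residue at $\tau=z$.

For $n<0$, analyticity and the functional calculus reduce us to a scalar
$\Lambda_n<0$. Put $X=-4\pi y\Lambda_n$ and $\tau=z+2iyv$. Then
\[
W_n(z)=\frac{e(\Lambda_nz)}{2\pi i}\int(1+v)^{k-1}e^{Xv}\,\frac{dv}v,
\]
where the path lies in $\re v\le-\frac12$ and runs clockwise around
$(-\infty,-1]$. Insert $e^{Xv}/v=-\int_X^\infty e^{uv}\,du$ and apply
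\eqref{eq:hankel}. The last assertion follows by moving $\partial H_N$ down across
the pole at $z$.
\end{proof}

\subsection{The transfer equation}
For real $\beta$ and $b$, let $\cX^\pm(\beta,b)$ be the Banach space of continuous
functions $\psi$ on the half-plane $\pm\re\tau\ge\beta$ that are holomorphic in
its interior and have $\sup(1+|\tau|)^b|\psi(\tau)|<\infty$. For small $t$ define
the one-sided sums
\[
\Sigma_t^\pm\psi=\sum_{j=1}^\infty t^j\,\psi|T^{\pm j}.
\]
We prove the next two propositions in Section~\ref{sec:cont}.

\begin{proposition}\label{prop:sum}
If $1$ is an eigenvalue of $\rho(T)$, assume that $b>\nu$. As a bounded operator
from $\cX^\pm(\beta,b)$ to $\cX^\pm(\beta-1,\min(b,0))$, the sum $\Sigma_t^\pm$
continues holomorphically to $t\in\cU$. It has a limit $\Sigma_1^\pm$ in norm as
$t\to1^-$, and
\begin{equation}\label{eq:diff}
\Sigma_1^\pm(\psi|T)=(\Sigma_1^\pm\psi)|T,\qquad
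\Sigma_1^\pm\psi=(\psi+\Sigma_1^\pm\psi)|T^{\pm1}.
\end{equation}
Moreover, uniformly for bounded $\re\tau$, we have
$(\Sigma_1^\pm\psi)(\tau)\,e(\Lambda_n\tau)\to0$ as $\im\tau\to+\infty$ if
$n\ge0$, and as $\im\tau\to-\infty$ if $n<0$.
\end{proposition}

Let $\Delta^\pm=\{\tau:|\tau\mp\frac12|\le\frac12\}$. Let $\cB^\pm$ be the space
of continuous functions on $\Delta^\pm$ that are holomorphic in the interior, with
the supremum norm. If $\phi\in\cB^\pm$, then $\phi|S\in\cX^\mp(1,2-\re k)$. By
(A2), for $t\in\cU\cup\{1\}$ we can define
\[
\cL_t^\pm\phi=\Sigma_t^\mp(\phi|S).
\]
This function lives on the half-plane $\mp\re\tau\ge0$, which contains
$\Delta^\mp$ and has $\mp1$ as an interior point. Hence
$\cL_t^\pm:\cB^\pm\to\cB^\mp$ and the functional $\cC_{\mp1}\circ\cL_t^\pm$ are
bounded. They are holomorphic on $\cU$ and continuous as $t\to1^-$.

\begin{proposition}\label{prop:compact}
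For every $t\in\cU\cup\{1\}$, the operator $\cK_t=\cL_t^-\cL_t^+$ on $\cB^+$ is
compact.
\end{proposition}

The \emph{transfer equation} is the following system for a pair of bounded linear
functionals $\cD^\pm$ on $\cB^\pm$:
\begin{equation}\label{eq:system}
\cD^+=(\cD^-+\cC_{-1})\circ\cL_t^+,\qquad
\cD^-=(\cD^++\cC_1)\circ\cL_t^-.
\end{equation}

\begin{lemma}\label{lem:small}
For small $t$, the series $\cD_t^\pm=\sum_{0<\pm r<1}t^{\ell(r)}\cC_r$ converge in
norm and solve \eqref{eq:system}.
\end{lemma}

\begin{proof}
Each rational $r\in(0,1)$ is uniquely of the form $ST^{-j}r'=1/(j-r')$ with
$j\ge1$ and $r'\in[-1,0)$. Since $\ell(-r')=\ell(r')$, we have
$\ell(r)=j+\ell(r')$. In the same way each rational $r\in(-1,0)$ is uniquely
$ST^jr'$ with $j\ge1$ and $r'\in(0,1]$, and $\ell(r)=j+\ell(r')$.

For some constant $C$, the operator $\phi\mapsto\phi|ST^{\mp j}$ from $\cB^\pm$ to
$\cB^\mp$ and the functional $\phi\mapsto\cC_{\mp1}(\phi|ST^{\mp j})$ have norm at
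most $C^j$. By \eqref{eq:Cprop} and induction,
\begin{equation}\label{eq:depthbound}
\|\cC_r\|\le C^{\ell(r)}\qquad(0<|r|<1).
\end{equation}
There are $2^{\ell-1}$ fractions of depth $\ell$ in $(0,1)$, and as many in
$(-1,0)$. This proves convergence. Summing over $j$ and $r'$ gives
\eqref{eq:system}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In the first three subsections, $(\cD^+,\cD^-)$ is any solution of
\eqref{eq:system} at $t=1$, and we write
\begin{equation}\label{eq:bdef}
\bb(n)=(\cD^++\cC_0)\big(e(-\Lambda_n\tau)\big).
\end{equation}
In \S\ref{subsec:end} we will see that this agrees with the notation of
Theorem~\ref{thm:main}.

\subsection{Construction of a harmonic Maass form}
Let $U=\sm1011$ and $V=ST^{-2}$. They map $\Delta^+$ onto the discs with diameters
$[0,\frac12]$ and $[\frac12,1]$, respectively.

\begin{lemma}\label{lem:three}
For $\phi\in\cB^+$, we have $\cD^+(\phi)=\cD^-(\phi|T)$ and
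\begin{equation}\label{eq:three}
\cD^+(\phi)=\cD^+(\phi|U)+\cC_{1/2}(\phi)+\cD^+(\phi|V).
\end{equation}
\end{lemma}

\begin{proof}
Since $US=ST^{-1}$, equation \eqref{eq:diff} gives
$\cL_1^+\phi=\phi|ST^{-1}+\cL_1^+(\phi|U)$. Applying $\cD^-+\cC_{-1}$, we find
\[
\cD^+(\phi)=\cD^-(\phi|ST^{-1})+\cC_{1/2}(\phi)+\cD^+(\phi|U).
\]
Similarly, $U^{-1}S=ST$ shows that for $\psi\in\cB^-$,
\[
\cD^-(\psi)=\cD^+(\psi|ST)+\cC_{-1/2}(\psi)+\cD^-(\psi|U^{-1}).
\]
Take $\psi=\phi|T$. As $TST=U$ and $TU^{-1}=-ST^{-1}$, the two right sides
coincide. This proves the first claim, and the first display then becomes
\eqref{eq:three}.
\end{proof}

If we apply \eqref{eq:three} repeatedly, $L$ times, then $\cD^+(\phi)$ becomes the
sum of the $\cD^+(\phi|g)$ over the words $g$ of length $L$ in $U$ and $V$, plus
finitely many terms $\cC_r(\phi)$. Each disc $g\Delta^+$ has as diameter a Farey
interval of length at most $1/(L+1)$. Hence
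\begin{equation}\label{eq:thin}
g\Delta^+\subset\{\tau:0\le\re\tau\le1,\ |\im\tau|\le1/L\}.
\end{equation}
Together with \eqref{eq:Cprop}, this shows that for every $\varepsilon>0$,
\begin{equation}\label{eq:subexp}
\bb(n)\ll_\varepsilon e^{\varepsilon|n|}.
\end{equation}

The $\SL_2(\Z)$-translates of the ideal triangle with vertices $0,1,\infty$ tile
$\HH$. A \emph{Farey polygon} $\Pi$ is a finite union of these triangles with
connected interior. The complement of its interior is a union of half-planes
$\HH\cap\gamma_i\Delta^+$, one for each side. Each $\gamma_i$ is unique up to
sign, because $\PSL_2(\Z)$ acts simply transitively on the oriented edges of the
tiling. For $z$ in the interior of $\Pi$, put
\begin{equation}\label{eq:F}
\bF(z)=\sum_i\cD^+(K_z|\gamma_i)+\sum_{r\text{ vertex of }\Pi}\cC_r(K_z).
\end{equation}
This makes sense: we have $\gamma_i^{-1}z\notin\Delta^+$, so the rows of
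$K_z|\gamma_i$ lie in $\cB^+$ by \eqref{eq:Kequiv}.

\begin{lemma}\label{lem:auto}
The value $\bF(z)$ does not depend on $\Pi$. The resulting function on $\HH$ is
smooth and satisfies (H1) and (H2).
\end{lemma}

\begin{proof}
Attach a triangle to $\Pi$ along the $i$-th side. This replaces $\gamma_i$ by
$\gamma_iU$ and $\gamma_iV$, and adds the vertex $\gamma_i(\frac12)$. By
\eqref{eq:three} and \eqref{eq:Cprop}, the sum \eqref{eq:F} is unchanged. Any two
Farey polygons can be enlarged to a common one by such steps, so $\bF$ is well
defined. Computing $\bF(\gamma z)$ with the polygon $\gamma\Pi$ and using
\eqref{eq:Kequiv}, we obtain (H1). The sum \eqref{eq:F} is finite and its
functionals are continuous, so we may differentiate it in $z$ term by term. Then
\eqref{eq:Kharm} gives (H2).
\end{proof}

\subsection{The Fourier expansion at \texorpdfstring{$\infty$}{infinity}}

\begin{proposition}\label{prop:fourier}
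The function $\bF$ equals \eqref{eq:exp}, with $\bb(n)$ as in \eqref{eq:bdef}. It
is a harmonic Maass form with principal part $\bP$.
\end{proposition}

\begin{proof}
Fix $z$ with $y>\frac12$ and write $K=K_z$. The function $\Psi^+=K+\Sigma_1^+K$ is
holomorphic for $\re\tau>x$, and $\Psi^-=\Sigma_1^-K$ is holomorphic for
$\re\tau<x+1$. By \eqref{eq:diff},
\begin{equation}\label{eq:Psi}
\Psi^+-\Psi^+|T=K,\qquad\Psi^-|T-\Psi^-=K.
\end{equation}
These equations continue both functions to the strip $|\im\tau|<y$, which contains
$\Delta^+$. On this strip, $\Psi=\Psi^++\Psi^-$ satisfies $\Psi|T=\Psi$.

Choose an integer $N>|x|+2$, and let $\Pi$ have vertices $-N,\dots,N$ and
$\infty$. Its sides correspond to $T^j$ for $-N\le j<N$, to $T^{N-1}ST^{-1}$, and
to $T^{1-N}S$. By Lemma~\ref{lem:three} and \eqref{eq:system}, the last two sides
contribute
\begin{align*}
\cD^-(K|T^{N-1}S)&=\cD^+(\Psi^+|T^N)+\cC_0(\Psi^+|T^{N+1}),\\
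\cD^+(K|T^{1-N}S)&=\cD^+(\Psi^-|T^{-N})+\cC_0(\Psi^-|T^{-N}).
\end{align*}
The vertex $j$ contributes $\cC_0(K|T^j)$. Adding all terms and using
\eqref{eq:Psi}, we get
\begin{equation}\label{eq:Fper}
\bF(z)=\cC_\infty(K)+(\cD^++\cC_0)(\Psi).
\end{equation}

The function $\Psi(\tau)e(\Lambda\tau)$ has period $1$, and we compute its Fourier
coefficients. Put $G^\pm(\tau)=\Psi^\pm(\tau)e(\Lambda_n\tau)$ and
$g(\tau)=K(\tau)e(\Lambda_n\tau)$. Then \eqref{eq:Psi} says that
$G^\pm(\tau)-G^\pm(\tau+1)=\pm g(\tau)$. Therefore
\[
\int_0^1(G^++G^-)\,d\tau
=\int_{-N}^{1-N}G^-\,d\tau+\int_{-N}^Ng\,d\tau+\int_N^{N+1}G^+\,d\tau.
\]
Push the first and third paths vertically to infinity, upwards if $n\ge0$ and
downwards if $n<0$. The decay statement in Proposition~\ref{prop:sum} allows this,
and the two integrals become the integrals of $g$ over the vertical parts of
$\mathcal P_n$. So the left side equals $W_n(z)$, and
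\[
\Psi(\tau)=\sum_{n\in\Z}W_n(z)\,e(-\Lambda_n\tau)
\]
uniformly near $\Delta^+$. Inserting this in \eqref{eq:Fper} and applying
Lemma~\ref{lem:W} gives \eqref{eq:exp} for $y>\frac12$.

As $\re X\to\infty$ in a fixed sector about the positive axis, we have
\begin{equation}\label{eq:Qasymp}
Q(X)=\frac{X^{-k}e^{-X}}{\Gamma(1-k)}\,(1+o(1)).
\end{equation}
By Cauchy's estimates, the derivatives of $Q$ are $O(|X^{-k}e^{-X}|)$. With
\eqref{eq:subexp}, it follows that \eqref{eq:exp} converges on all of $\HH$ and
satisfies (H2) and (H3). Solutions of the elliptic equation (H2) are real
analytic, so $\bF$ equals \eqref{eq:exp} everywhere.
\end{proof}

\subsection{The homogeneous equation}

\begin{proposition}\label{prop:inj}
Suppose that $\bP=0$ and that $\bb(n)=0$ for all $n\in\Z$. Then $\cD^+=0$.
\end{proposition}

\begin{proof}
All the functionals $\cC_r$ now vanish. The entire function
$\mathbf h(\xi)=\cD^+(e(-(\xi I+\Lambda)\tau))$ is zero on $\Z$, so
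$\mathbf g(\xi)=\mathbf h(\xi)/(1-e(-\xi))$ is entire. By \eqref{eq:three} and
\eqref{eq:thin}, for every $L\ge1$,
\[
|\mathbf h(\xi)|\ll_Le^{2\pi|\re\xi|/L}\max(1,|e(-\xi)|).
\]
Hence $|\mathbf g(\xi)|\ll_Le^{2\pi|\re\xi|/L}$. This holds first at distance at
least $\frac14$ from $\Z$, and then everywhere by the maximum principle. So
$\mathbf g$ has exponential type zero and is bounded on the imaginary axis. By the
theorems of Phragm\'en--Lindel\"of and Liouville, it is a constant vector
$\mathbf v$.

We have shown that
\begin{equation}\label{eq:delta}
\cD^+(\phi)=\phi(0)\mathbf v-\phi(1)\rho(T)\mathbf v
\end{equation}
whenever $\phi$ is a row of $e(-(\xi I+\Lambda)\tau)$. Differentiating in $\xi$,
we get the same identity for the rows of $\tau^je(-\Lambda\tau)$. These span a
dense subspace of $\cB^+$, so \eqref{eq:delta} holds on $\cB^+$.

By Lemma~\ref{lem:three}, it follows that
$\cD^-(\psi)=(\psi|T^{-1}-\psi)(0)\,\mathbf v$. Take $\psi=\cL_1^+\phi$. Then
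\eqref{eq:system} and \eqref{eq:diff} give
\[
\cD^+(\phi)=-(\phi|ST^{-1})(0)\,\mathbf v.
\]
The right side depends only on $\phi(1)$. Comparing with \eqref{eq:delta}, we
conclude that $\mathbf v=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:end}
We use the analytic Fredholm theorem \cite{Ste}: if $\cK_t$ is a holomorphic
family of compact operators on a Banach space over a connected open set, and
$1-\cK_t$ is invertible at one point, then $(1-\cK_t)^{-1}$ is meromorphic on that
set.

\begin{proof}[Proof of part (1)]
Eliminating $\cD^-$ from \eqref{eq:system}, we obtain for small $t$
\begin{equation}\label{eq:resolvent}
\cD_t^+=\big(\cC_{-1}\circ\cL_t^++\cC_1\circ\cL_t^-\circ\cL_t^+\big)
\circ(1-\cK_t)^{-1}.
\end{equation}
Since $\cK_0=0$, Proposition~\ref{prop:compact} shows that the right side is
meromorphic on $\cU$. By Lemma~\ref{lem:term},
\begin{equation}\label{eq:RD}
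\bR(n;t)=(\cD_t^++\cC_0)\big(e(-\Lambda_n\tau)\big),
\end{equation}
which proves (1).
\end{proof}

\begin{proof}[Proof of part (2)]
We claim that $1-\cK_1$ is invertible. If not, the Fredholm alternative gives a
functional $\cD^+\ne0$ with $\cD^+=\cD^+\circ\cK_1$. Together with
$\cD^-=\cD^+\circ\cL_1^-$, it solves \eqref{eq:system} at $t=1$ for the principal
part $0$. By Proposition~\ref{prop:fourier}, the associated form lies in
$H_k^0(\rho)$, so it vanishes. Since $1/\Gamma(1-k)\ne0$, it follows from
\eqref{eq:Qasymp} that $Q(-4\pi y\Lambda_n)$ is invertible for $n<0$ and large
$y$. Hence all the vectors \eqref{eq:bdef} vanish, which contradicts
Proposition~\ref{prop:inj}.

Now let $\bP$ be arbitrary. By \eqref{eq:resolvent} and the claim, $\cD_t^+$
converges in norm as $t\to1^-$, and so does $\cD_t^-$. The limits solve
\eqref{eq:system} at $t=1$. By \eqref{eq:RD}, the vectors \eqref{eq:bdef} are the
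limits of $\bR(n;t)$. Proposition~\ref{prop:fourier} shows that \eqref{eq:exp} is
a harmonic Maass form with principal part $\bP$. It is the only one because
$H_k^0(\rho)=0$. If it is weakly holomorphic, comparing Fourier coefficients gives
\eqref{eq:exact}.
\end{proof}

\begin{proof}[Proof of part (3)]
Here $Q=0$ and $K_z(\tau)=1/(2\pi i(\tau-z))$, so the functions \eqref{eq:F} are
holomorphic. We only need to prove the claim again. Take a solution of
\eqref{eq:system} at $t=1$ with $\bP=0$. From $M_1(\rho)=0$ we get $\bb(n)=0$ for
$n\ge0$.

For the negative indices, define $\widetilde\bF$ by \eqref{eq:F} with the kernel
$1/(2\pi i(\tau-\bar z))$ in place of $K_z$. This kernel satisfies
\eqref{eq:Kequiv} with the factor $(c\bar z+d)\rho(\gamma)$. Its integral against
$e(\Lambda_n\tau)$ over $\mathcal P_n$ is $0$ for $n\ge0$ and
$-e(\Lambda_n\bar z)$ for $n<0$. The proofs of Lemma~\ref{lem:auto} and
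Proposition~\ref{prop:fourier} therefore give
\[
\widetilde\bF(\gamma z)=(c\bar z+d)\rho(\gamma)\widetilde\bF(z),\qquad
\widetilde\bF(z)=-\sum_{n<0}e(\Lambda_n\bar z)\,\bb(n).
\]
So the complex conjugate of $\widetilde\bF$ lies in $M_1(\overline\rho)=0$. Hence
$\bb(n)=0$ for all $n$, and $\cD^+=0$ by Proposition~\ref{prop:inj}. The rest is
as in part (2), with uniqueness coming from $M_1(\rho)=0$.
\end{proof}

\section{Analytic continuation of the sums}\label{sec:cont}

We still owe the proofs of Propositions~\ref{prop:sum} and \ref{prop:compact}.
They do not depend on Section~\ref{sec:proof}.

\subsection{Continuation in \texorpdfstring{$t$}{t}}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
We treat the sign $+$. The other case follows on replacing $\tau$ by $-\tau$ and
$\rho(T)$ by its inverse. Multiplying $\psi$ on the right by a spectral projection
of $\rho(T)$, we may assume that $\rho(T)=\lambda\exp(N)$ with $N$ nilpotent. We
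will use the inequality
\[
(1+|\tau+u|)^{-b}\le(1+|\tau|)^{-b}(1+|u|)^{|b|}.
\]
It shows that the series
$\Sigma_t^+\psi=\sum_{j\ge1}(t\lambda)^j\psi(\tau+j)\exp(jN)$ converges in
operator norm for $|t\lambda|<1$.

For $t\lambda\notin[0,\infty)$, we follow Lindel\"of \cite{Lin} and consider
\begin{equation}\label{eq:lindelof}
t\lambda\,\psi(\tau+1)\exp(N)+\frac i2\int_{\frac32-i\infty}^{\frac32+i\infty}
\psi(\tau+u)\exp(uN)\,\frac{(-t\lambda)^u}{\sin\pi u}\,du.
\end{equation}
Since $|\arg(-t\lambda)|<\pi$, the last factor decays exponentially in $|\im u|$,
locally uniformly in $t$. The other factors grow polynomially. So
\eqref{eq:lindelof} is a holomorphic family of bounded operators from
$\cX^+(\beta,b)$ to $\cX^+(\beta-1,b)$. If also $|t\lambda|<1$, we can move the
line of integration to the right. The residues at $u=2,3,\dots$ show that
\eqref{eq:lindelof} equals the series. The two expressions together continue
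$\Sigma_t^+$ to the set $t\lambda\notin[1,\infty)$.

If $\lambda\ne1$, this set contains $t=1$ by (A1). If $\lambda=1$, then
$\|\exp(jN)\|\ll j^{\nu-1}$, and $1+|\tau+j|\gg_\beta j$ for
$\re\tau\ge\beta-1$. As $b>\nu$, the series converges uniformly for $|t|\le1$ as
an operator into $\cX^+(\beta-1,0)$. In both cases the limit $\Sigma_1^+$ exists.
For small $t$ we clearly have $\Sigma_t^+(\psi|T)=(\Sigma_t^+\psi)|T$ and
$\Sigma_t^+\psi=t(\psi+\Sigma_t^+\psi)|T$. These identities persist under
continuation and give \eqref{eq:diff}.

It remains to prove the decay statement. In the stated direction,
$e(\Lambda_n\tau)$ decays exponentially unless $\lambda=1$ and $n=0$, while
$\Sigma_1^+\psi$ grows at most polynomially. If $\lambda=1$ and $n=0$, then
\[
(\Sigma_1^+\psi)(\tau)\,e(\Lambda\tau)
=\sum_{j\ge1}\psi(\tau+j)\,e(\Lambda(\tau+j))
\ll\sum_{j\ge1}(1+|\tau+j|)^{\nu-1-b},
\]
and this tends to $0$ as $|\im\tau|\to\infty$.
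\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
For small $t$, the series
\begin{equation}\label{eq:Kseries}
\cK_t\phi=\sum_{h,j\ge1}t^{h+j}\,\phi|ST^{-h}ST^j
\end{equation}
converges in operator norm. The matrix $ST^{-h}ST^j$ sends $\tau$ to
$(h+1/(\tau+j))^{-1}$. For $\tau\in\Delta^+$ we have $\re(h+1/(\tau+j))>1$, so the
image of $\Delta^+$ is a compact subset of its interior. By Montel's theorem each
term is a compact operator, and hence so is $\cK_t$.

Now consider the image of $\cK_t$ in the quotient of the bounded operators by the
compact ones. It is holomorphic on the connected set $\cU$ and vanishes near $0$,
so it vanishes on $\cU$. Finally, $\cK_1$ is a norm limit of compact operators.
\end{proof}

\subsection{Continuation in \texorpdfstring{$s$}{s}}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
We now have $\|\rho(T)^j\|\ll|j|^D$ for $j\ne0$. For
$r=a/c=[0;j_1,\dots,j_h]$, we can take
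$\gamma=\pm ST^{-j_1}ST^{j_2}\cdots ST^{\pm j_h}S$. Then $|d|\le c$,
$h\ll\log c$ and $j_1\cdots j_h\le c$. Also $\rho(\gamma_1\gamma_2)$ is a bounded
scalar multiple of $\rho(\gamma_1)\rho(\gamma_2)$. Hence
$\omega_r(m,n)\ll c^A$ for some $A$, and both series converge absolutely for large
$\re s$.

We deform the slash operator and the functionals. Put $u=2s+k-2$. On a disc or
half-plane where $\re(c\tau+d)\ne0$, let
\[
\phi|_s\gamma=\big((c\tau+d)^2\big)^{-u/2}\,\phi|\gamma.
\]
On the real axis the extra factor is $|c\tau+d|^{-u}$, so this operation is
compatible with matrix products. For $r=\gamma\infty\in\Q$ with $c>0$, let
\[
\cC_{r,s}(\phi)=\cC_\infty\big((-i(cw+d))^{-u}\,(\phi|\gamma)(w)\big).
\]
If $r$ and $\gamma'r$ are both finite, then
$\cC_{\gamma'r,s}(\phi)=\cC_{r,s}(\phi|_s\gamma')$; one checks the branches by
letting $w\to i\infty$. The proof of Lemma~\ref{lem:term}, with $(cv)^{-2s}$ in
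place of $(cv)^{k-2}$, gives
\[
\cC_{r,s}(e(-\Lambda_n\tau))=\bR_r(n,s).
\]

Let $\cL_{t,s}^\pm\phi=\Sigma_t^\mp(\phi|_sS)$ and
$\cK_{t,s}=\cL_{t,s}^-\cL_{t,s}^+$. On the half-plane $2\re s>b$, the operator
$\phi\mapsto\phi|_sS$ from $\cB^\pm$ to $\cX^\mp(1,b)$ is holomorphic in $s$. By
Proposition~\ref{prop:sum}, the operators $\cL_{1,s}^\pm$ and the functionals
$\cC_{\mp1,s}\circ\cL_{1,s}^\pm$ are holomorphic on $\Omega$. The proof of
Proposition~\ref{prop:compact} shows that $\cK_{1,s}$ is compact.

Suppose that $s$ is real and large. Then the one-sided sums converge at $t=1$. The
automorphy factor of $ST^{-h}ST^j$ is $\pm(h(\tau+j)+1)$, which has modulus at
least $hj+1$ on $\Delta^+$. So the term $(h,j)$ in the deformation of
\eqref{eq:Kseries} has norm $\ll(hj)^D(hj+1)^{-2s}$, uniformly in $s$. For large
$s$ these norms have sum less than $1$. Hence $1-\cK_{1,s}$ is invertible, and its
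Neumann series converges absolutely. By the enumeration of fractions in
Lemma~\ref{lem:small},
\[
\sum_{0<r<1}\cC_{r,s}
=\big(\cC_{-1,s}\circ\cL_{1,s}^++\cC_{1,s}\circ\cL_{1,s}^-\circ\cL_{1,s}^+\big)
\circ(1-\cK_{1,s})^{-1}.
\]
The analytic Fredholm theorem continues the right side meromorphically to
$\Omega$. Adding $\cC_{0,s}$ and applying the result to $e(-\Lambda_n\tau)$, we
obtain the continuation of $\sum_r\bR_r(n,s)$.

By (A2), the point $s=1-\frac k2$ lies in $\Omega$. There $u=0$, and the right
side is \eqref{eq:resolvent} at $t=1$. We showed in \S\ref{subsec:end} that
$1-\cK_1$ is invertible under the stated hypotheses. So the continuation is
holomorphic at this point, with value $\bb(n)$.

Finally, take $\bP=e(\Lambda_mz)\ba$ and let $\ba$ run through a basis of $\C^D$.
By \eqref{eq:term}, the function
\[
\sum_{j=0}^\infty
\frac{(2\pi\Lambda_n)^j\,Z_{m,n}(s+j)\,(-2\pi\Lambda_m)^{2s-1+j}}
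{j!\,\Gamma(2s+j)}
\]
continues meromorphically to $\Omega$. The part of this sum with large $j$
converges locally uniformly. Solving for the term $j=0$ therefore continues
$Z_{m,n}(s)$ to $\Omega$, one vertical strip of width $1$ at a time.
\end{proof}

\end{document}
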